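\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb R}
\newcommand{\cee}{\mathbb C}
\newcommand{\id}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\vbf}{\mathbf v}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

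\title{A short proof of the convergence of non-intersecting squared Bessel paths to the hard edge tacnode process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Non-intersecting squared Bessel bridges with an integer parameter are studied in the regime where their limit shape is tangent to the hard edge.
Delvaux and Vet\H o showed that near the point of tangency the multi-time correlation kernel has an explicit limit, built from the inverse of an Airy type block operator.
We give a short proof of their theorem.
By Liouville's theorem, the kernel of finitely many paths is already given by the limiting formula, with $e^{v^3/3-\si v}$ replaced by an elementary function.
One Gaussian bound on this function then justifies the passage to the limit.
We also prove the conjecture of Delvaux and Vet\H o that the block operator is invertible for every value of the temperature parameter $\si$, which makes their theorem unconditional.
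\end{abstract}

\section{Introduction}

When the limit shapes of two groups of non-intersecting paths are tangent to each other, the paths near the point of contact are described by the tacnode process.
Its kernel was found for random walks by Adler, Ferrari and van Moerbeke \cite{AFvM}.
For Brownian bridges it was written in Riemann--Hilbert form by Delvaux, Kuijlaars and Zhang \cite{DKZ}, and in Airy resolvent form by Johansson \cite{Joh} and by Ferrari and Vet\H o \cite{FV12}.

A single group of squared Bessel paths can be tangent to the line $x=0$ instead, and this produces the hard edge tacnode process.
Delvaux \cite{D} obtained its single-time kernel for every Bessel parameter $\al>-1$ from a $4\times4$ Riemann--Hilbert problem.
For integer $\al$, Delvaux and Vet\H o \cite[Theorem~2.9]{DV} proved that the multi-time kernel converges and gave an Airy type formula for the limit.
Later work treats Brownian bridges at a wall, which correspond to $\al=\pm1/2$ \cite{FV17,LW}, large gap asymptotics \cite{LYZ}, and the critical asymptotics of the underlying Toeplitz determinant \cite{CXZ}.
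We know of no second proof of the theorem of Delvaux and Vet\H o.

The purpose of this paper is to give a short one, see Theorem~\ref{thm:main}.
The limiting kernel contains the inverse of an operator on $L^2(\R_+)\oplus\cee^\al$ which depends on a temperature parameter $\si$.
In \cite{DV} the existence of this inverse is an assumption.
It is known for $\al\le1$, proved for large $\si$ in \cite[Proposition~2.12]{DV}, and left open in general as \cite[Conjecture~2.11]{DV}.
We prove it for all $\al$ and $\si$ in Proposition~\ref{prop:inv}.

The proof in \cite{DV} passes through a ratio of Toeplitz determinants, the B\"ottcher--Widom formula \cite{BW} for symbols with non-zero winding number, and a rank one perturbation of Fredholm determinants.
The resulting operators on a sequence space are conjugated by Pascal matrices and compared with operators on $L^2(\R_+)$.
This requires steep descent analyses of the iterated differences of Bessel functions and of a double contour integral.
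None of these steps is used here. Our argument has three parts.
\begin{enumerate}
\item We rescale first and write the transition density as a residue.
Liouville's theorem then shows that the kernel of $n$ paths has exactly the form of the limiting kernel, on the same space $L^2(\R_+)\oplus\cee^\al$.
The number of paths enters only through one elementary function $E_N$.
\item The function $E_N$ tends to $e^{v^3/3-\si v}$, and $E_N^{\pm1}$ has a Gaussian bound on a circle. Dominated convergence gives the limit.
\item The limiting operator is invertible by the Plancherel identity for the Airy transform, applied to the $\al$th power of the Airy differential operator.
\end{enumerate}

The scaling, the limiting kernel and its block structure are due to \cite{DV}, and our residue formula is a variant of the contour integral used there.
The pair of coupled equations in the first part is an adaptation of the classical Wiener--Hopf method for finite Toeplitz systems, see Baxter \cite{B} and Baxter and Hirschman \cite{BH}.
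The circles of the second part are M\"obius images of the vertical line in a classical integral for the Bessel function \cite[\S6.2]{W}.
For $\al=0$, the third part reduces to the familiar proof that $1$ is not an eigenvalue of the Airy kernel on a half-line, cf.\ \cite{TW}.

We now describe the model. Throughout the paper $\al$ is a non-negative integer, and the squared Bessel process has the transition density
\begin{equation}\label{p}
p_t(x,y)=\frac1{2t}\Big(\frac yx\Big)^{\al/2}e^{-\frac{x+y}{2t}}I_\al\Big(\frac{\sqrt{xy}}t\Big)
=\frac1{2t}\,e^{-\frac{x+y}{2t}}\sum_{m\ge0}\frac{(x/2t)^m(y/2t)^{m+\al}}{m!\,(m+\al)!},
\end{equation}
which is entire in $x$ and $y$.
Take $n$ such paths on the time interval $[0,1]$, conditioned not to meet, and let their starting points merge at $a>0$ and their ending points at $b>0$.
By the Karlin--McGregor and Eynard--Mehta theorems \cite{KM,EM}, the positions at finitely many times form a determinantal point process with the kernel
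\begin{equation}\label{Kn}
K_n(s,x;t,y)=-p_{t-s}(x,y)\id_{t>s}+\sum_{j,k=0}^{n-1}\pa_b^kp_{1-s}(x,b)\,(Q^{-1})_{k,j}\,\pa_a^jp_t(a,y),
\end{equation}
where $Q_{j,k}=\pa_a^j\pa_b^kp_1(a,b)$.
This standard formula is our starting point, as it is in \cite{DV}.
To see that $Q$ is invertible, write $p_1(a,b)=e^{-(a+b)/2}b^\al\sum_mc_m(ab)^m$ with $c_m>0$.
Removing the prefactor and replacing $\pa_a,\pa_b$ by $a\pa_a,b\pa_b$ multiplies $Q$ on both sides by invertible triangular matrices.
The result is the positive definite moment matrix $\big(\sum_mc_m(ab)^mm^{j+k}\big)_{j,k}$.

Section~\ref{s:results} contains the statements.
The three parts of the argument are carried out in Sections~\ref{s:finite}, \ref{s:limit} and \ref{s:inv}.

\section{Main results}\label{s:results}

We begin with an exact formula for finitely many paths and then turn to its limit.

\subsection{Correlation kernel of finitely many paths}

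\begin{definition}[Tacnode scaling]\label{def:scaling}
Fix $q>0$ and $\si\in\R$. With $N=n/2$, put
\[
a=2qN\Big(1-\frac\si{2N^{2/3}}\Big),\qquad b=\frac{2N}q\Big(1-\frac\si{2N^{2/3}}\Big),\qquad r=\frac q{(1+q)^2}N^{-1/3},
\]
and define the rescaled kernel
\[
\wh K_N(s,x;t,y)=2r\,K_{n}\Big(\frac q{1+q}+rs,\,2rx;\ \frac q{1+q}+rt,\,2ry\Big).
\]
\end{definition}

In the new coordinates the paths run over the time interval $[-S,T]$, from $\hat a=a/2r=\kappa S^2$ to $\hat b=b/2r=\kappa T^2$, where
\begin{equation}\label{ST}
S=(1+q)N^{1/3},\qquad T=(1+q^{-1})N^{1/3},\qquad\kappa=N^{2/3}-\si/2.
\end{equation}
The formula for $\wh K_N$ is built from the function
\begin{equation}\label{EN}
E_N(v)=\frac{(1-v/S)^{n+\al}}{(1+v/T)^{n-\al}}\exp\Big(\frac{\kappa v}{1-v/S}+\frac{\kappa v}{1+v/T}\Big)
\end{equation}
and from two functions which do not depend on $N$,
\begin{equation}\label{FG}
F(v)=F_{s,x}(v)=(v+s)^{-\al-1}e^{\frac x{v+s}},\qquad G(u)=G_{t,y}(u)=(u+t)^{\al-1}e^{-\frac y{u+t}}.
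\end{equation}
Here $s,t\in\R$ and $x,y\in\cee$.
Let $\mathcal H=L^2(\R_+)\oplus\cee^\al$, and for a smooth square integrable function $f$ on $[0,\infty)$ write
\[
\vbf[f]=\big(f,\ f(0),f'(0),\dots,f^{(\al-1)}(0)\big)\in\mathcal H.
\]
Row vectors act on $\mathcal H$ through the bilinear pairing. Sums over $l$ without stated limits run from $0$ to $\al-1$.

\begin{definition}\label{def:K}
Fix $c>\max\{|s|,|t|\}$.
Suppose that we are given a function $E$ and contours $\Gamma_\pm$ in the half-planes $\pm\Re v\ge3c$.
Let $\Gamma_v$ be the union of $\Gamma_+$ and the clockwise circle $|v|=c$.
Let $\Gamma_u$ be the union of $\Gamma_-$ and the counterclockwise circle $|u|=2c$. For $\lam\ge0$ put
\begin{equation}\label{functions}
\begin{aligned}
\omega_+(\lam)&=\frac1{2\pi\ii}\int_{\Gamma_+}E(v)e^{-\lam v}\ud v,&\qquad
\varphi(\lam)&=\frac1{2\pi\ii}\int_{\Gamma_v}F(v)E(v)e^{-\lam v}\ud v,\\
\omega_-(\lam)&=\frac1{2\pi\ii}\int_{\Gamma_-}\frac{e^{\lam u}}{E(u)}\ud u,&
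\gamma(\lam)&=\frac1{2\pi\ii}\int_{\Gamma_u}G(u)\frac{e^{\lam u}}{E(u)}\ud u.
\end{aligned}
\end{equation}
Let $(A_\pm f)(\lam)=\int_0^\infty\omega_\pm(\lam+\mu)f(\mu)\ud\mu$, and define an operator on $\mathcal H$ by
\begin{equation}\label{B}
\BB(\eta,d)=(\eta,0)-\vbf\Big[A_-A_+\eta-\sum_ld_l\,\omega_-^{(l)}\Big],\qquad\eta\in L^2(\R_+),\quad d\in\cee^\al.
\end{equation}
If $\BB$ is invertible, set
\begin{multline}\label{KE}
\KK[E]=\frac1{(2\pi\ii)^2}\int_{\Gamma_v}\ud v\int_{\Gamma_u}\ud u\,\frac{E(v)}{E(u)}\,\frac{F(v)G(u)}{v-u}\\
+\big(A_+\gamma,\ -\gamma(0),\dots,-\gamma^{(\al-1)}(0)\big)\,\BB^{-1}\,\vbf[A_-\varphi].
\end{multline}
\end{definition}

We use this definition only when the contours $\Gamma_\pm$ are closed loops or when $E^{\pm1}$ has Gaussian decay along $\Gamma_\pm$.
The position of the contours then gives
\begin{equation}\label{bounds}
|\omega_\pm^{(k)}(\lam)|\le C_ke^{-3c\lam},\qquad|\varphi(\lam)|+|\gamma(\lam)|\le Ce^{2c\lam}.
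\end{equation}
Hence $\BB$ is bounded, and $A_-\varphi$ and $A_+\gamma$ are smooth and decay exponentially.

\begin{theorem}[Exact formula for the kernel]\label{thm:finite}
Let $N$ be so large that $\kappa>0$ and $S,T>3c$.
In Definition~\ref{def:K} take $E=E_N$, a clockwise simple loop $\Gamma_+$ around $S$, and a counterclockwise simple loop $\Gamma_-$ around $-T$.
If the corresponding operator $\BB=\BB_N$ is invertible, then
\[
\wh K_N(s,x;t,y)=-p_{\frac{t-s}2}(x,y)\id_{t>s}+\KK[E_N].
\]
\end{theorem}

We shall see in Section~\ref{s:limit} that $\BB_N$ is invertible for all large $N$.

\subsection{Hard edge tacnode process}

We recall the limiting kernel in the form given in \cite{DV}.
For $\lam,\mu\ge0$ and $0\le k,l<\al$, let
\begin{align*}
K_{\Ai,\si}(\lam,\mu)&=\int_\si^\infty\Ai(\lam+\nu)\Ai(\mu+\nu)\ud\nu,&\mathbb C_\si(\lam,l)&=\Ai^{(l)}(\lam+\si),\\
\mathbb B_\si(k,\mu)&=-\int_\si^\infty\Ai^{(k)}(\nu)\Ai(\mu+\nu)\ud\nu,&\mathbb D_\si(k,l)&=\Ai^{(k+l)}(\si),
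\end{align*}
and let $\mathbb A_\si=\id-K_{\Ai,\si}$. The block operator
\begin{equation}\label{Binf}
\BB_\infty=\begin{pmatrix}\mathbb A_\si&\mathbb C_\si\\ \mathbb B_\si&\mathbb D_\si\end{pmatrix}
\end{equation}
on $\mathcal H$ is precisely \eqref{B} with $\omega_+=\omega_-=\Ai(\cdot+\si)$.

\begin{proposition}\label{prop:inv}
The operator $\BB_\infty$ is invertible for every integer $\al\ge0$ and every $\si\in\R$.
\end{proposition}

The case $\al=0$ says that $\mathbb A_\si$ is invertible.
It follows that the Schur complement $\mathbb D_\si-\mathbb B_\si\mathbb A_\si^{-1}\mathbb C_\si$ is invertible for all $\si$, which is \cite[Conjecture~2.11]{DV}.

With $h(\lam;v)=\int_\si^\infty\Ai(\lam+\nu)e^{-v\nu}\ud\nu$, put
\begin{equation}\label{M}
\mathbb M(u,v)=\frac{e^{\si(u-v)}}{v-u}+\big(h(\cdot;-u),\ -e^{\si u},-ue^{\si u},\dots,-u^{\al-1}e^{\si u}\big)\,\BB_\infty^{-1}\,\vbf[h(\cdot;v)].
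\end{equation}
The hard edge tacnode kernel is
\begin{multline}\label{Kal}
K^\al(s,x;t,y)=-p_{\frac{t-s}2}(x,y)\id_{t>s}\\
+\frac1{(2\pi\ii)^2}\int_{\Gamma_v'}\ud v\int_{\Gamma_u'}\ud u\,
\frac{\exp\big(\frac{v^3}3+\frac x{v+s}\big)}{\exp\big(\frac{u^3}3+\frac y{u+t}\big)}\,\frac{(u+t)^{\al-1}}{(v+s)^{\al+1}}\,\mathbb M(u,v).
\end{multline}
The contour $\Gamma_u'$ runs from $e^{-2\pi\ii/3}\infty$ to $e^{2\pi\ii/3}\infty$ and has $-s$ and $-t$ on its left.
The contour $\Gamma_v'$ is the union of an arc from $e^{-\pi\ii/3}\infty$ to $e^{\pi\ii/3}\infty$ on the right of $\Gamma_u'$ and a small clockwise loop around $-s$ on the left of $\Gamma_u'$.

\begin{theorem}\label{thm:main}
Let $\al\ge0$ be an integer, $q>0$ and $\si\in\R$.
\begin{enumerate}
\item As $N\to\infty$,
\[
\wh K_N(s,x;t,y)-K^\al(s,x;t,y)\to0
\]
uniformly for $s,t$ in compact subsets of $\R$ and $x,y$ in compact subsets of $\cee$.
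\item For any distinct $t_1,\dots,t_k\in\R$, the rescaled positions of the paths at these times converge in distribution to a point process $\mathcal T^\al$ on $\Lambda=\{t_1,\dots,t_k\}\times[0,\infty)$, the hard edge tacnode process.
For every compact $W\subset\{t_1,\dots,t_k\}\times\R$, the probability that the rescaled paths avoid $W$ converges to
\begin{equation}\label{gap}
\mathbf P(\mathcal T^\al\cap W=\emptyset)=\det(\id-K^\al)_{L^2(W\cap\Lambda)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.9]{DV} without the invertibility assumption.
In \eqref{gap} we have made explicit that the process lives on the half-line, and the determinant is defined by its Fredholm series.
In \eqref{Kal} we have corrected the misprint $y/(u+y)$ of the arXiv version of \cite{DV}.
\end{remark}

\section{Derivation of the kernel $\wh K_N$}\label{s:finite}

This section contains the proof of Theorem~\ref{thm:finite}.
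We reduce the matrix inversion in \eqref{Kn} to finding one function $f$, construct $f$ from $\BB^{-1}\vbf[A_-\varphi]$, and read off the kernel.
We write $E=E_N$.
We use repeatedly that the principal part of a function $H$ at an isolated singularity, evaluated at $z$, is $\frac1{2\pi\ii}\oint\frac{H(\zeta)}{z-\zeta}\ud\zeta$.
Here the loop is counterclockwise, encloses only this singularity, and leaves $z$ outside.

\paragraph{Step 1: the kernel as a residue.}
Expanding the exponential and comparing with \eqref{p}, we have
\[
p_{\tau/2}(x,y)=\frac1\tau\Res_{z=0}\,z^{\al-1}\exp\Big(\frac{(z-1)x+(z^{-1}-1)y}\tau\Big).
\]
For $\tau=t-s>0$, the substitution $z=(v+t)/(v+s)$ turns this into
\begin{equation}\label{pres}
p_{\frac{t-s}2}(x,y)=-\Res_{-t}\,(F_{s,x}G_{t,y}).
\end{equation}
Since $2r\,p_{r\tau}(2rx,2ry)=p_{\tau/2}(x,y)$, the kernel $\wh K_N$ is given by \eqref{Kn} with the transition density $p_{\tau/2}$, the time interval $[-S,T]$ and the endpoints $\hat a,\hat b$.
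For $0\le j,k<n$ let
\begin{align*}
f_j(v)&=\pa_{\hat a}^jF_{-S,\hat a}(v)=(v-S)^{-\al-1-j}e^{\frac{\hat a}{v-S}},\\
g_k(v)&=\pa_{\hat b}^kG_{T,\hat b}(v)=(-1)^k(v+T)^{\al-1-k}e^{-\frac{\hat b}{v+T}},
\end{align*}
and let $R_{j,k}=\Res_{-T}(f_jg_k)$. Then \eqref{pres} gives
\[
\wh K_N+p_{\frac{t-s}2}\id_{t>s}=-\sum_{j,k=0}^{n-1}\Res_{-T}(Fg_k)\,(R^{-1})_{k,j}\,\Res_{-t}(f_jG).
\]
Suppose that we can find a function $f$ with
\begin{equation}\label{conditions}
f\in\operatorname{span}\{f_0,\dots,f_{n-1}\},\qquad\Res_{-T}\big((F-f)g_k\big)=0\quad\text{for }0\le k<n.
\end{equation}
Then $\sum_k\Res_{-T}(Fg_k)(R^{-1})_{k,j}$ is the coefficient of $f_j$ in $f$, and therefore
\begin{equation}\label{Kres}
\wh K_N+p_{\frac{t-s}2}\id_{t>s}=-\Res_{-t}(fG).
\end{equation}
The function \eqref{EN} enters through the identity
\begin{equation}\label{ratio}
E=\mathrm{const}\cdot g_{n-1}/f_{n-1},\qquad\mathrm{const}\ne0,
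\end{equation}
which follows from $\hat a=\kappa S^2$ and $\hat b=\kappa T^2$.

\paragraph{Step 2: two principal parts.}
Let $(\eta,d)=\BB^{-1}\vbf[A_-\varphi]$. By \eqref{B}, this means that
\begin{equation}\label{system}
\eta=A_-(\varphi+A_+\eta)-\sum_ld_l\,\omega_-^{(l)},\qquad\eta^{(k)}(0)=0\quad\text{for }0\le k<\al.
\end{equation}
Define $\psi(v)=\int_0^\infty e^{-\lam v}\eta(\lam)\ud\lam$ for $\Re v>0$. For $u$ outside the two loops of $\Gamma_v$, define
\begin{equation}\label{Y}
Y(u)=\frac1{2\pi\ii}\int_{\Gamma_v}\frac{E(v)F(v)}{v-u}\ud v+\frac1{2\pi\ii}\int_{\Gamma_+}\frac{E(v)\psi(v)}{v-u}\ud v-\sum_ld_lu^l.
\end{equation}
Both loops are clockwise, so this definition says the following.
\begin{itemize}
\item[(a)] $Y$ is the sum of the principal part of $EF$ at $-s$, the principal part of $E(F+\psi)$ at $S$, and a polynomial of degree less than $\al$.
In particular, $Y$ extends holomorphically to $\cee\setminus\{-s,S\}$ and is $O(u^{\al-1})$ at infinity.
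\end{itemize}
Insert $\frac1{v-u}=\int_0^\infty e^{-\mu(v-u)}\ud\mu$ in \eqref{Y}. The first two terms become
\begin{equation}\label{Ylaplace}
\int_0^\infty e^{\mu u}\varphi(\mu)\ud\mu\quad(u\in\Gamma_-)\qquad\text{and}\qquad\int_0^\infty e^{\mu u}(A_+\eta)(\mu)\ud\mu\quad(u\in\Gamma_u).
\end{equation}
Hence the first equation in \eqref{system} and its Laplace transform read
\[
\eta(\lam)=\frac1{2\pi\ii}\int_{\Gamma_-}\frac{Y(u)}{E(u)}e^{\lam u}\ud u,\qquad
\psi(v)=\frac1{2\pi\ii}\int_{\Gamma_-}\frac{Y(u)}{E(u)}\frac{\ud u}{v-u}.
\]
For large $|v|$ the last integral equals $\sum_{k\ge0}\eta^{(k)}(0)v^{-k-1}$. With the boundary conditions in \eqref{system} we obtain:
\begin{itemize}
\item[(b)] $\psi$ is the principal part of $Y/E$ at $-T$. It extends holomorphically to $\cee\setminus\{-T\}$ and is $O(v^{-\al-1})$ at infinity.
\end{itemize}

\paragraph{Step 3: Liouville's theorem.}
We claim that
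\[
f=F+\psi-Y/E
\]
satisfies \eqref{conditions}.
The only possible singularities of $f/f_{n-1}$ are $-T$, $-s$ and $S$.
The first is removable by (b).
By (a), the function $Ef=E(F+\psi)-Y$ is holomorphic at $-s$ and $S$, and by \eqref{ratio} so is $f/f_{n-1}$.
Thus $f/f_{n-1}$ is entire.
At infinity $1/E=O(v^{-2\al})$, so all three terms of $f$ are $O(v^{-\al-1})$ and $f/f_{n-1}=O(v^{n-1})$.
By Liouville's theorem, $f/f_{n-1}$ is a polynomial of degree less than $n$. This is the first condition in \eqref{conditions}.

For the second condition, write $(F-f)g_k=Yg_k/E-\psi g_k$.
The first term is holomorphic at $-T$ by \eqref{ratio}, because $g_k/g_{n-1}$ is a polynomial.
The second term has no singularity other than $-T$ and is $O(v^{-2})$ at infinity, so its residue vanishes too.

\paragraph{Step 4: the formula.}
The function $f$ is singular only at $S$, so $-t$ is the only singularity of $fG$ enclosed by $\Gamma_u$.
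On the other hand, $\Gamma_u$ encloses all singularities of $(F+\psi)G$, which is $O(u^{-2})$ at infinity and hence has integral zero. Therefore
\[
-\Res_{-t}(fG)=-\frac1{2\pi\ii}\int_{\Gamma_u}f(u)G(u)\ud u=\frac1{2\pi\ii}\int_{\Gamma_u}\frac{G(u)}{E(u)}Y(u)\ud u.
\]
Substitute \eqref{Y}. Its first term gives the double integral in \eqref{KE}.
By \eqref{Ylaplace}, its second term gives $\int_0^\infty\gamma\,A_+\eta=\int_0^\infty\eta\,A_+\gamma$.
Its third term gives $-\sum_ld_l\gamma^{(l)}(0)$.
The sum is $\KK[E]$, and Theorem~\ref{thm:finite} follows from \eqref{Kres}.\qed

\section{Asymptotic analysis}\label{s:limit}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:finite} and Proposition~\ref{prop:inv}.
Put $\rho=3c$ and $E_\infty(v)=e^{v^3/3-\si v}$.
Let $\Gamma_+^N$ be the clockwise circle with diameter $[\rho,S]$, and $\Gamma_-^N$ the counterclockwise circle with diameter $[-T,-\rho]$.
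The next lemma is the only asymptotic estimate that we need.

\begin{lemma}\label{lem:E}
As $N\to\infty$, $E_N\to E_\infty$ locally uniformly in $\cee$.
Moreover, there are $C,\delta>0$ such that for all large $N$,
\begin{equation}\label{gauss}
|E_N(v)|^{\pm1}\le Ce^{-\delta|v\mp\rho|^2},\qquad v\in\Gamma_\pm^N\setminus\{S,-T\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $1/S+1/T=N^{-1/3}$, we can write $E_N(v)=(1-v/S)^{2\al}\Phi(z)$, where
\[
z=\frac{1-v/S}{1+v/T},\qquad\Phi(z)=z^{2N-\al}e^{\theta(1/z-z)},\qquad\theta=N-\frac\si2N^{1/3}.
\]
For bounded $v$ we have $z=e^{-w}$ with $N^{1/3}w\to v$ uniformly, and
\[
\log\Phi(z)=2N(\sinh w-w)-\si N^{1/3}\sinh w+\al w\ \longrightarrow\ \frac{v^3}3-\si v.
\]
This proves the first claim.

The map $v\mapsto z$ sends $\Gamma_+^N$ to the circle with diameter $[0,z_0]$, where $z_0=1-\rho N^{-1/3}+O(N^{-2/3})$ is the image of $\rho$.
On this circle put $\beta=|z-z_0|^2/z_0^2\in[0,1]$.
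Then $|z|^2=z_0^2(1-\beta)$, $\Re z=z_0(1-\beta)$ and $\Re(1/z)=1/z_0$, so that
\[
|\Phi(z)|=\Phi(z_0)\,(1-\beta)^{N-\al/2}e^{\theta z_0\beta}\le\Phi(z_0)\,e^{-(N-\al/2-\theta z_0)\beta}.
\]
Here $\Phi(z_0)\to E_\infty(\rho)$ and $N-\al/2-\theta z_0=\rho N^{2/3}+O(N^{1/3})$. Since $|v|\le S=qT$, we also have
\[
\sqrt\beta\ge|z-z_0|=\frac{N^{-1/3}|v-\rho|}{|1+v/T|\,(1+\rho/T)}\ge\frac{N^{-1/3}|v-\rho|}{(1+q)^2}.
\]
As $|1-v/S|\le1$ on $\Gamma_+^N$, this proves \eqref{gauss} with the upper sign.
Replacing $v$ by $-v$ and $q$ by $1/q$ changes $z$ into $1/z$, and $\Phi(1/z)=1/\Phi(z)$.
As $|1-v/S|\ge1$ on $\Gamma_-^N$, the bound with the lower sign follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Convergence.}
For large $N$, the loops $\Gamma_\pm$ of Theorem~\ref{thm:finite} may be replaced by the circles $\Gamma_\pm^N$, although these pass through the singular points.
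Indeed, the singular factor of $E_N$ at $S$ is $(S-v)^{n+\al}e^{\hat a/(S-v)}$, and $\Re\frac1{S-v}\le\frac1{S-\rho}$ on and outside $\Gamma_+^N$.
So $E_N$ stays bounded on a small outward detour around $S$, whose contribution vanishes as it shrinks.
The same holds for $1/E_N$ at $-T$ once $n\ge\al$.

To obtain uniformity, we let $(s,x,t,y)$ vary with $N$ along an arbitrary convergent sequence, and we choose $c$ larger than the suprema of $|s|$ and $|t|$.
Objects belonging to $E_\infty$ are evaluated at the limit point, with the upward lines $\Gamma_\pm=\pm\rho+\ii\R$.
For these, $\omega_\pm=\Ai(\cdot+\si)$ by the contour integral for the Airy function, and so $\BB=\BB_\infty$.

Parametrize $\Gamma_\pm^N$ by the signed arc length $\tau$ from $\pm\rho$, with $|\tau|$ at most half the circumference.
The point $v_N(\tau)$ satisfies
\[
v_N(\tau)\to\pm\rho+\ii\tau,\qquad v_N'(\tau)\to\ii,\qquad\tfrac2\pi|\tau|\le|v_N(\tau)\mp\rho|\le|\tau|.
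\]
For $v\in\Gamma_v$ and $u\in\Gamma_u$ we have $|F(v)|\le C$, $|G(u)|\le C(1+|u|)^\al$ and $|v-u|\ge c$.
By Lemma~\ref{lem:E} and dominated convergence, the double integral in \eqref{KE} converges to the one for $E_\infty$.
For the same reason the functions \eqref{functions} and their derivatives converge pointwise, and the bounds \eqref{bounds} hold uniformly in $N$.

We apply dominated convergence once more, now with the bounds \eqref{bounds}.
It shows that the kernels $\omega_\pm(\lam+\mu)$ converge in $L^2(\R_+^2)$, that $\omega_-^{(k)}$ and $A_+\gamma$ converge in $L^2(\R_+)$, and that $\vbf[A_-\varphi]$ converges in $\mathcal H$.
In particular $\BB_N\to\BB_\infty$ in operator norm.
By Proposition~\ref{prop:inv}, $\BB_N$ is invertible for large $N$ and $\BB_N^{-1}\to\BB_\infty^{-1}$.
Thus Theorem~\ref{thm:finite} applies and $\KK[E_N]\to\KK[E_\infty]$.
Since the convergent sequence of arguments was arbitrary, the limit is continuous and the convergence is uniform on compact sets.

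\medskip\noindent\emph{Identification of the limit.}
We have
\begin{equation}\label{hshift}
e^{\si v}h(\lam;v)=\int_0^\infty\Ai(\lam+\mu+\si)e^{-\mu v}\ud\mu,
\end{equation}
so $e^{\si v}\vbf[h(\cdot;v)]$ is entire in $v$ and bounded in every right half-plane.
In \eqref{Kal}, move the arc of $\Gamma_v'$ to $\rho+\ii\R$, then deform $\Gamma_u'$ into the union of $-\rho+\ii\R$ and the circle $|u|=2c$, and finally enlarge the loop around $-s$ to $|v|=c$.
None of the singularities $u=-t$, $v=-s$, $u=v$ is crossed, and $E_\infty(v)$ and $1/E_\infty(u)$ have at least Gaussian decay in the regions swept out.
So we may replace $\Gamma_v',\Gamma_u'$ by $\Gamma_v,\Gamma_u$.
The first term of \eqref{M} now gives the double integral in \eqref{KE}. In the second term the two integrations separate, and by \eqref{hshift},
\begin{gather*}
\frac1{2\pi\ii}\int_{\Gamma_v}e^{v^3/3}F(v)h(\cdot;v)\ud v=A_-\varphi,\qquad
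\frac1{2\pi\ii}\int_{\Gamma_u}e^{-u^3/3}G(u)h(\cdot;-u)\ud u=A_+\gamma,\\
\frac1{2\pi\ii}\int_{\Gamma_u}e^{-u^3/3}G(u)\,u^le^{\si u}\ud u=\gamma^{(l)}(0).
\end{gather*}
Hence $K^\al=-p_{\frac{t-s}2}\id_{t>s}+\KK[E_\infty]$, which proves the first part of the theorem.

\medskip\noindent\emph{The point process.}
The second part follows in the usual way.
Let $\mathcal T_N$ be the point process of the rescaled positions in $\Lambda$.
For measurable $\chi:\Lambda\to[0,1]$ with compact support,
\[
\mathbf E\prod_{z\in\mathcal T_N}(1-\chi(z))=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\Lambda^m}\det\big(\wh K_N(z_i;z_j)\big)_{i,j=1}^m\prod_{i=1}^m\chi(z_i)\ud z_i.
\]
By the first part and Hadamard's inequality, the $m$th term is bounded by $C^mm^{m/2}/m!$ uniformly for large $N$.
So the series converges to $\det(\id-\chi K^\al)_{L^2(\Lambda)}$, and $\chi=\id_W$ gives the convergence of the gap probabilities.
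The expected number of points in a compact set stays bounded, so the sequence $\mathcal T_N$ is tight in the vague topology.
For continuous $\chi<1$ the left-hand side is the Laplace functional of $\mathcal T_N$ at $-\log(1-\chi)$.
Since the Laplace functional determines the law, all subsequential limits agree (see \cite[Chapters~12 and~16]{Kal}).
The limit $\mathcal T^\al$ satisfies $\mathbf E\prod_{z\in\mathcal T^\al}(1-\chi(z))=\det(\id-\chi K^\al)_{L^2(\Lambda)}$ for such $\chi$.
Letting $\chi\to\id_W$ pointwise, with supports in a fixed compact set, gives \eqref{gap}.
\end{proof}

\section{Invertibility at every temperature}\label{s:inv}

It remains to prove Proposition~\ref{prop:inv}. We use the Airy transform and the Airy differential operator
\[
(\mathcal A\zeta)(\mu)=\int_\R\Ai(\lam+\mu+\si)\zeta(\lam)\ud\lam,\qquad L=\pa_\lam^2-\lam-\si.
\]
The transform $\mathcal A$ is a reflection followed by the Fourier multiplier $e^{\ii(\xi^3/3+\si\xi)}$.
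It therefore preserves the Schwartz space and the scalar product of $L^2(\R)$.
The Airy equation gives
\begin{equation}\label{eigen}
L^\al\Ai(\lam+\mu+\si)=\mu^\al\Ai(\lam+\mu+\si).
\end{equation}
For a real Schwartz function $\zeta$, integration by parts then shows that $\mathcal AL^\al\zeta=\mu^\al\mathcal A\zeta$, and so
\begin{equation}\label{planch}
\int_\R\zeta\,L^\al\zeta\ud\lam=\int_\R\mu^\al(\mathcal A\zeta)^2\ud\mu.
\end{equation}
We show that a null vector of $\BB_\infty$ satisfies the same identity with $\R_+$ in place of $\R$. This forces its Airy transform to vanish on the negative half-line.

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
The operator $\BB_\infty$ is a compact perturbation of the identity, so it suffices to show that it is injective.
Let $\BB_\infty(\eta,d)=0$. We may assume that $\eta$ and $d$ are real.
Extend $\eta$ by zero to $\R$ and put $w=\mathcal A\eta$. By \eqref{B},
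\begin{equation}\label{null}
\eta(\lam)=\int_0^\infty\Ai(\lam+\mu+\si)w(\mu)\ud\mu-\sum_ld_l\Ai^{(l)}(\lam+\si),\qquad\lam\ge0,
\end{equation}
and $\eta^{(k)}(0)=0$ for $0\le k<\al$.
In particular, $\eta$ is smooth on $[0,\infty)$ and decays exponentially together with all its derivatives.
The function $w$ is entire and decays exponentially at $+\infty$.

Differentiating \eqref{eigen} at $\mu=0$ shows that $L^\al\Ai^{(l)}(\cdot+\si)=0$ for $l<\al$.
Applying $L^\al$ to \eqref{null} thus removes the finite sum, and integrating against $\eta$ gives
\begin{equation}\label{half}
\int_0^\infty\eta\,L^\al\eta\ud\lam=\int_0^\infty\mu^\al w^2\ud\mu.
\end{equation}

To compare this with \eqref{planch}, let $m_j$ be an even smooth probability density supported in $[-1/j,1/j]$.
Then $\zeta_j=m_j*\eta$ is a Schwartz function, and $w_j=\mathcal A\zeta_j=m_j*w$ tends to $w$ pointwise.
By the boundary conditions, $\zeta_j^{(k)}=m_j*\eta^{(k)}$ for $k\le\al$, where $\eta^{(k)}$ is also extended by zero.
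These functions converge to $\eta^{(k)}$ away from $0$, with a common exponential bound.
Since $L^\al$ has order $2\al$ and polynomial coefficients, we can write $L^\al=\sum_{k,l=0}^\al(-\pa)^kP_{k,l}\,\pa^l$ with polynomials $P_{k,l}$. Therefore
\[
\int_\R\zeta_j\,L^\al\zeta_j=\sum_{k,l=0}^\al\int_\R P_{k,l}\,\zeta_j^{(k)}\zeta_j^{(l)}
\ \longrightarrow\ \sum_{k,l=0}^\al\int_0^\infty P_{k,l}\,\eta^{(k)}\eta^{(l)}=\int_0^\infty\eta\,L^\al\eta.
\]
In the last equality every boundary term contains a factor $\eta^{(i)}(0)$ with $i<\al$ and vanishes.
By \eqref{planch} and \eqref{half}, this says that $\int_\R\mu^\al w_j^2\to\int_0^\infty\mu^\al w^2$.
By dominated convergence, $\int_0^\infty\mu^\al w_j^2$ has the same limit. Hence
\[
\int_{-\infty}^0|\mu|^\al w_j^2\ud\mu\to0,
\]
and $w=0$ on $(-\infty,0)$ by Fatou's lemma.

As $w$ is entire, it vanishes identically.
Then $w_j=0$ and so $\zeta_j=0$ for all $j$, which gives $\eta=0$.
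Now \eqref{null} says that $\sum_ld_l\Ai^{(l)}$ vanishes on a half-line, and therefore on $\R$.
Taking the Fourier transform gives $\sum_ld_l(\ii\xi)^l=0$ for all real $\xi$, that is, $d=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFvM}
M.~Adler, P.L.~Ferrari and P.~van Moerbeke,
Non-intersecting random walks in the neighborhood of a symmetric tacnode,
Ann.\ Probab.\ {\bf 41} (2013), 2599--2647.

\bibitem{B}
G.~Baxter,
A norm inequality for a ``finite-section'' Wiener--Hopf equation,
Illinois J.\ Math.\ {\bf 7} (1963), 97--103.

\bibitem{BH}
G.~Baxter and I.I.~Hirschman, Jr.,
An explicit inversion formula for finite-section Wiener--Hopf operators,
Bull.\ Amer.\ Math.\ Soc.\ {\bf 70} (1964), 820--823.

\bibitem{BW}
A.~B\"ottcher and H.~Widom,
Szeg\H o via Jacobi,
Linear Algebra Appl.\ {\bf 419} (2006), 656--667.

\bibitem{CXZ}
Y.~Chen, S.-X.~Xu and Y.-Q.~Zhao,
Asymptotics of the determinant of the modified Bessel functions and the second Painlev\'e equation,
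arXiv:2402.11233.

\bibitem{D}
S.~Delvaux,
Non-intersecting squared Bessel paths at a hard-edge tacnode,
Comm.\ Math.\ Phys.\ {\bf 324} (2013), 715--766.

\bibitem{DKZ}
S.~Delvaux, A.B.J.~Kuijlaars and L.~Zhang,
Critical behavior of non-intersecting Brownian motions at a tacnode,
Comm.\ Pure Appl.\ Math.\ {\bf 64} (2011), 1305--1383.

\bibitem{DV}
S.~Delvaux and B.~Vet\H o,
The hard edge tacnode process and the hard edge Pearcey process with non-intersecting squared Bessel paths,
Random Matrices Theory Appl.\ {\bf 4} (2015), no.~2; arXiv:1412.0831.
Statement numbers refer to the arXiv version.

\bibitem{EM}
B.~Eynard and M.L.~Mehta,
Matrices coupled in a chain: I.\ Eigenvalue correlations,
J.\ Phys.\ A {\bf 31} (1998), 4449--4456.

\bibitem{FV12}
P.L.~Ferrari and B.~Vet\H o,
Non-colliding Brownian bridges and the asymmetric tacnode process,
Electron.\ J.\ Probab.\ {\bf 17} (2012), no.~44, 1--17.

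\bibitem{FV17}
P.L.~Ferrari and B.~Vet\H o,
The hard-edge tacnode process for Brownian motion,
Electron.\ J.\ Probab.\ {\bf 22} (2017); arXiv:1608.00394.

\bibitem{Joh}
K.~Johansson,
Non-colliding Brownian motions and the extended tacnode process,
Comm.\ Math.\ Phys.\ {\bf 319} (2013), 231--267.

\bibitem{Kal}
O.~Kallenberg,
Foundations of Modern Probability, 2nd ed.,
Springer, New York, 2002.

\bibitem{KM}
S.~Karlin and J.~McGregor,
Coincidence probabilities,
Pacific J.\ Math.\ {\bf 9} (1959), 1141--1164.

\bibitem{LW}
K.~Liechty and D.~Wang,
Nonintersecting Brownian bridges between reflecting or absorbing walls,
Adv.\ Math.\ {\bf 309} (2017), 155--208; arXiv:1608.08712.

\bibitem{LYZ}
J.~Liu, L.~Yao and L.~Zhang,
Large gap asymptotics of the hard edge tacnode process,
arXiv:2412.12920.

\bibitem{TW}
C.A.~Tracy and H.~Widom,
Level-spacing distributions and the Airy kernel,
Comm.\ Math.\ Phys.\ {\bf 159} (1994), 151--174.

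\bibitem{W}
G.N.~Watson,
A Treatise on the Theory of Bessel Functions, 2nd ed.,
Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
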